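\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\B}{\mathcal{B}}
\newcommand{\prog}{\mathsf{p}}
\newcommand{\elem}{\mathsf{ELEMENTARY}}
\newcommand{\sy}[1]{\mathtt{#1}}
\newcommand{\ord}{\mathit{ord}}
\newcommand{\arity}{\mathit{arity}}
\newcommand{\Pos}{\mathit{Pos}}
\newcommand{\ext}[1]{\llbracket #1 \rrbracket}
\newcommand{\code}[1]{\langle #1 \rangle}
\newcommand{\result}{\llbracket \prog \rrbracket(d_1,\dots,d_M) \mapsto b}
\newcommand{\blank}{\square}
\newcommand{\cons}{\mathbin{::}}
\newtheorem{algorithm}{Algorithm}

\begin{document}

\title{A Short Proof of the Power of Non-Determinism in Cons-free Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Characterising Elementary Time using Bounded Stacks and Finite Tables}
\titlerunning{Non-Determinism in Cons-free Programming}
\institute{}
\maketitle

\begin{abstract}
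A functional program is \emph{cons-free} if it can inspect data but cannot
build any. Kop and Simonsen proved that, for every $K \geq 1$,
non-deterministic cons-free programs of data order $K$ accept exactly the
sets decidable in elementary time. We give a short, self-contained proof of
this theorem for their full language.

For the lower bound, a counter gives a stack and a stack gives an
exponentially larger counter; two stacks then simulate a Turing Machine.
For the upper bound, we change two rules of the operational semantics so that
closures become finite tables. Every value has a canonical table, and this
reduces the completeness of the resulting algorithm to a direct induction.
\end{abstract}

\section{Introduction}

\emph{Implicit complexity} describes complexity classes by restrictions on
the text of programs, with no mention of time or space. One such restriction,
due to Jones~\cite{jones}, is \emph{cons-freeness}: programs may take their
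input apart but may not construct new data. Jones showed that deterministic
cons-free programs of \emph{data order} $K$, whose variables have types of
order at most $K$, characterise $K$-fold exponential time.

At data order $0$, a non-deterministic choice operator changes nothing: the
class is still $\mathsf{P}$~\cite{bonfante}. Kop and Simonsen~\cite{ks}
discovered that higher orders behave very differently. With choice, every data
order $K \geq 1$ characterises the whole of $\elem$. Their proof requires an
intricate counting program and, for the converse, a long analysis of
derivation trees. This paper shows how to do without either.

\subsection{Overview and contributions}

We prove the main theorem of~\cite{ks} (Theorem~2 there,
Theorem~\ref{thm:main} here) in both directions. The language is unchanged,
with pairs, user-defined constructors, pattern matching, partial application
and general recursion. No earlier result on cons-free programs or higher-order
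semantics is assumed. Figure~\ref{fig:overview} compares the two proofs.

\begin{figure}[ht]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{p{0.22\textwidth}|p{0.43\textwidth}|p{0.28\textwidth}}
 & \textbf{Kop and Simonsen} & \textbf{this paper} \\ \hline
large numbers & bit vectors, with an equality test, a retry loop to read a bit,
  and loops over the bit positions & stacks, with non-recursive clauses for
  push and pop \\ \hline
Turing Machines & state, head and tape as functions of time & two stacks \\ \hline
normalising programs & four transformations & not needed \\ \hline
orderings on tables & two & none \\ \hline
completeness & the table of a value depends on its place in a labelled
  derivation tree & one table for each value \\ \hline
\end{tabular}
\caption{The ingredients of the two proofs.}
\label{fig:overview}
\end{figure}

Some of the machinery in~\cite{ks} also serves separate results on restricted
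classes of programs (deterministic, of bounded arrow depth, or with unitary
variables). Those results are not treated here.

\subsection{Overview of the ideas in the paper}

As in~\cite{ks}, we store a word as a non-deterministic function $F$ which,
given a letter, may return any position where that letter occurs. Positions
are results and not arguments, so the type order stays at $1$ even if
positions are themselves functions. Our first idea is to use the word as a
\emph{stack} and to count positions from the top. Pushing then adds one to
whatever $F$ returns, popping subtracts one, and the top letter is the one for
which $F$ can return zero. Two positions never have to be compared. So a counter
up to $N$ gives stacks of height $N$, which hold binary numbers up to $2^N$,
and the construction can be repeated.

For the converse, we evaluate programs with finite tables of
argument--result pairs in place of closures. The hard step in~\cite{ks} is to
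show that every real evaluation can be imitated with tables; there, a closure
is given a table recording its uses in the rest of the derivation. Our second
idea is to let the algorithm finish first, and then give each closure the
table of \emph{everything the algorithm has established about it}. With this
choice, the step that creates a closure is imitated by definition, and the
step that applies one by the induction hypothesis.

\subsection{Related work}

The closest work is~\cite{ks}. From it we take the language, the encoding of
words by sets of positions, the sets of tables, the saturation method, and
the arguments for Lemmas~\ref{lem:safe}, \ref{lem:match} and~\ref{lem:sound},
all of which we prove again. Kop's note~\cite{kop-nd} outlines the same
constructions as~\cite{ks}. Counting with pieces of the input and tabulating
results go back to Jones~\cite{jones}, and the latter to Cook~\cite{cook}.
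Binary counting on a stack and the simulation of a tape by two stacks are
folklore.

Tsukada and Kobayashi~\cite{tk} found a closely related phenomenon earlier.
Reachability for non-deterministic call-by-value Boolean programs is
non-elementary at a fixed type order, and its complexity is governed by the
depth of types; their upper bound uses intersection types. There the program
is the problem instance, whereas here one program must handle all inputs.

Finite tables as meanings of functions come from the graph models of Plotkin
and Engeler~\cite{plotkin,engeler}. Our two rules for tables are typed
versions of Siek's~\cite{siek}, without his ordering on tables.
Kop~\cite{kop-imm} states an algorithm without an ordering for a restricted
class of programs, but does not prove it correct. Describing a term by all its
derivable properties is familiar from filter models~\cite{bcd}. Our
contributions are the stack construction of Lemma~\ref{lem:stack} and the use
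of that last idea to obtain Lemma~\ref{lem:complete}.

\section{A non-deterministic call-by-value language}

We recall the language of~\cite{ks}.

\subsection{Syntax and typing}

Types are built from \emph{sorts} $\iota$, among them $\sy{bool}$, using
$\times$ and $\Rightarrow$. Their \emph{order} is given by $\ord(\iota) = 0$,
$\ord(\sigma \times \tau) = \max(\ord(\sigma),\ord(\tau))$ and
$\ord(\sigma \Rightarrow \tau) = \max(\ord(\sigma)+1,\ord(\tau))$.
There are variables $x$, defined symbols $\sy{f}$ and constructors $\sy{c}$,
including $\sy{true},\sy{false} : \sy{bool}$. A constructor takes arguments of
order $0$, returns a sort, and is always fully applied. Patterns $\ell$ and
expressions $s,t$ are
\[
\begin{array}{rcl}
\ell & ::= & x \mid (\ell_1,\ell_2) \mid \sy{c}\ \ell_1 \cdots \ell_m \\
s,t & ::= & x \mid \sy{f} \mid \sy{c}\ s_1 \cdots s_m \mid (s,t) \mid s\ t
  \mid \sy{if}\ s\ \sy{then}\ t_1\ \sy{else}\ t_2
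  \mid \sy{choose}\ s_1 \cdots s_m .
\end{array}
\]
Everything is simply typed in the usual way, and a $\sy{choose}$ has the
common type of its alternatives. Both $s$ and $t$ count as sub-expressions of
$s\ t$.

A \emph{program} $\prog$ is a finite list of \emph{clauses}
$\sy{f}\ \ell_1 \cdots \ell_k = s$. The two sides of a clause have the same
type, and each of its variables occurs exactly once on the left. Each defined
symbol $\sy{f}$ has one or more clauses, all with the same number
$k = \arity(\sy{f})$ of patterns. The first clause defines the \emph{main
function} $\sy{f}_1 : \kappa_1 \Rightarrow \dots \Rightarrow \kappa_M
\Rightarrow \kappa$, where $\kappa$ and all $\kappa_i$ have order $0$. The
program has \emph{data order $K$} if the types of all its variables have order
at most $K$.

\subsection{Semantics}

\emph{Data} are patterns without variables. A \emph{value} is data, a pair of
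values, or a \emph{closure} $\sy{f}\ v_1 \cdots v_j$ with values $v_i$ and
$j < \arity(\sy{f})$. An \emph{environment} $\gamma$ for a clause maps its
variables to values of the right types, and $\ell\gamma$ is the corresponding
instance of a pattern $\ell$. The clause $\sy{f}\ \ell_1 \cdots \ell_k = s$
\emph{matches} $\sy{f}\ v_1 \cdots v_k$ \emph{with} $\gamma$ if
$\ell_i\gamma = v_i$ for all $i$.

Figure~\ref{fig:sem} defines judgements $\gamma \vdash s \to w$ for
expressions and $\vdash \sy{f}\ v_1 \cdots v_j \to w$ for calls. An expression
may have several values, or none; in particular, a full call that matches no
clause has none. To run $\prog$ on data $d_1,\dots,d_M$, we add the clause
$\sy{start}\ x_1 \cdots x_M = \sy{f}_1\ x_1 \cdots x_M$ for a fresh symbol
$\sy{start}$. We write $\result$ if $\vdash \sy{start}\ d_1 \cdots d_M \to b$.

\begin{figure}[ht]
\small
\begin{gather*}
\text{[Instance]}\ \frac{}{\gamma \vdash x \to \gamma(x)}
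\qquad
\text{[Constructor]}\ \frac{\gamma \vdash s_i \to b_i \ \text{ for all } i}
  {\gamma \vdash \sy{c}\ s_1 \cdots s_m \to \sy{c}\ b_1 \cdots b_m}
\\[4pt]
\text{[Pair]}\ \frac{\gamma \vdash s \to v \quad \gamma \vdash t \to w}
  {\gamma \vdash (s,t) \to (v,w)}
\qquad
\text{[Choice]}\ \frac{\gamma \vdash s_i \to w}
  {\gamma \vdash \sy{choose}\ s_1 \cdots s_m \to w}
\\[4pt]
\text{[Conditional]}\ \frac{\gamma \vdash s \to b \quad \gamma \vdash t_b \to w}
  {\gamma \vdash \sy{if}\ s\ \sy{then}\ t_{\sy{true}}\ \sy{else}\
   t_{\sy{false}} \to w}
\qquad
\text{[Function]}\ \frac{\vdash \sy{f} \to w}{\gamma \vdash \sy{f} \to w}
\\[4pt]
\text{[Call]}\ \frac{\gamma \vdash s \to w}{\vdash \sy{f}\ v_1 \cdots v_k \to w}
\quad
\begin{array}{l}
\text{if the first clause matching } \sy{f}\ v_1 \cdots v_k \\
\text{does so with } \gamma \text{ and has right-hand side } s
\end{array}
\\[4pt]
\text{[Appl]}\ \frac{\gamma \vdash s \to \sy{f}\ v_1 \cdots v_j \qquad
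  \gamma \vdash t \to v \qquad \vdash \sy{f}\ v_1 \cdots v_j\ v \to w}
  {\gamma \vdash s\ t \to w}
\\[4pt]
\text{[Closure]}\ \frac{}{\vdash \sy{f}\ v_1 \cdots v_j \to
  \sy{f}\ v_1 \cdots v_j} \quad \text{if } j < \arity(\sy{f})
\end{gather*}
\caption{Evaluation rules.}
\label{fig:sem}
\end{figure}

\section{Cons-free programs}

\begin{definition}
A program is \emph{cons-free} if every sub-expression
$\sy{c}\ s_1 \cdots s_m$ of a right-hand side is data or occurs in the
left-hand side of the same clause.
\end{definition}

Such a sub-expression is therefore a pattern $\ell$. By induction on $\ell$,
it has exactly one value under $\gamma$, namely $\ell\gamma$. For cons-free
programs we may thus replace [Instance] and [Constructor] by the single axiom
\[
\text{[Pattern]}\quad \gamma \vdash \ell \to \ell\gamma
\qquad \text{($\ell$ a variable or a pattern headed by a constructor).}
\]

Given a cons-free program $\prog$ and input $d_1,\dots,d_M$, let $\B$ be the
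set of data occurring as sub-expressions of the input or of $\prog$. It is
closed under sub-expressions, and for fixed $\prog$ its cardinality is at most
linear in the size of the input. A \emph{$\B$-value} is a value all of whose
constructor-headed sub-expressions lie in $\B$.

\begin{lemma}\label{lem:safe}
All values in a derivation of $\vdash \sy{start}\ d_1 \cdots d_M \to b$ are
$\B$-values.
\end{lemma}

\begin{proof}
Call $\vdash \sy{f}\ v_1 \cdots v_j \to w$ \emph{safe} if all $v_i$ are
$\B$-values. Call $\gamma \vdash s \to w$ \emph{safe} if $\gamma$ is an
environment for a clause $\sy{f}\ \ell_1 \cdots \ell_k = r$, $s$ occurs in $r$,
and all $\ell_i\gamma$ are $\B$-values. We show by induction that in a
derivation with a safe root, every judgement is safe and has a $\B$-value as
its result. The result of [Pattern] is data from $\prog$ or part of some
$\ell_i\gamma$. In every other rule the premises are safe; for the third
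premise of [Appl], this follows from the induction hypothesis for the first
two. The result is then the result of a premise, a pair of such results, or a
closure whose arguments are $\B$-values. \qed
\end{proof}

\section{Turing Machines and elementary time}

A \emph{decision problem} is a subset of $\{0,1\}^+$. Our Turing Machines
(TMs) are deterministic, with one right-infinite tape over an alphabet
$\Sigma \supseteq \{0,1,\blank\}$. A transition $(q,a,b,D,q')$ says that in
state $q$, reading $a$, the machine writes $b$, moves in direction
$D \in \{\sy{L},\sy{R}\}$ and enters $q'$. On input $x$ it starts in state
$q_0$ on the first cell of the tape $\blank x \blank\blank \cdots$, and it
halts in state $\sy{accept}$ or $\sy{reject}$. As usual, we may assume that it
never moves left from the first cell.

Let $\exp_2^0(n) = n$ and $\exp_2^{k+1}(n) = 2^{\exp_2^k(n)}$. We call a bound
\emph{elementary} if, for some $k$, it is at most $\exp_2^k(n)$ for all
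$n \geq 1$. Elementary bounds include the polynomials and are closed under
sums, products and exponentiation. $\elem$ is the class of problems decided by
a TM within an elementary time bound.

Programs receive bit strings as data of sort $\sy{list}$, built from
$\sy{[]}$, an infix $\cons$, and $\sy{true}$ and $\sy{false}$ for $1$ and $0$.
A program with $\sy{f}_1 : \sy{list} \Rightarrow \sy{bool}$ \emph{accepts} the
set of strings on which $\sy{true}$ is among its results. A class of programs
\emph{characterises} the class of decision problems accepted by its members.

\section{The non-deterministic characterisation}

Section~\ref{sec:lower} shows that data order $1$ suffices for all of $\elem$.
Sections~\ref{sec:upper} and~\ref{sec:correct} show that no cons-free program,
of any data order, accepts a problem outside it.

\subsection{Simulating TMs using counters and stacks}\label{sec:lower}

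Fix a tape alphabet $\Sigma$. Let $\sy{symbol}$ be a sort whose constants are
the letters of $\Sigma$ and an end marker $\#$. Throughout this subsection,
$cs$ is the input list and $n \geq 1$ is its length. Every defined symbol
$\sy{g}$ other than the main function takes $cs$ as a hidden first argument:
on both sides of every clause, $\sy{g}$ is to be read as $\sy{g}\ cs$. We write
values in place of the variables bound to them.

We will let certain values \emph{represent} numbers or words. An expression
\emph{yields} a set $Y$ of numbers or words if each of its values represents a
member of $Y$, and each member of $Y$ is represented by one of its values. We
write ``yields $y$'' for ``yields $\{y\}$''. An expression \emph{fails} if it
has no value.

\begin{definition}\label{def:module}
Let $N = N(n) \geq 1$. An \emph{$N$-counter} consists of a type $\alpha$ of
order at most $1$ and cons-free clauses of data order $1$, independent of
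$cs$, which define $\sy{zero} : \alpha$ and
$\sy{iszero},\sy{inc},\sy{dec} : \alpha \Rightarrow \alpha$. For every $cs$
there must be a way to represent $0,\dots,N$ by values of type $\alpha$ such
that $\sy{zero}$ yields $0$ and, whenever $v$ represents $i$:
\begin{itemize}
\item $\sy{iszero}\ v$ yields $0$ if $i = 0$, and fails otherwise;
\item $\sy{dec}\ v$ yields $i-1$ if $i > 0$, and fails otherwise;
\item $\sy{inc}\ v$ yields $i+1$ if $i < N$.
\end{itemize}
An \emph{$N$-stack} is defined likewise, but represents the words over
$\Sigma$ of length at most $N$. It has symbols $\sy{nil}$, $\sy{isnil}$,
$\sy{push}_a$ and $\sy{pop}_a$ for $a \in \Sigma$, such that $\sy{nil}$ yields
the empty word $\varepsilon$ and, whenever $v$ represents $u$:
\begin{itemize}
\item $\sy{isnil}\ v$ yields $\varepsilon$ if $u = \varepsilon$, and fails
  otherwise;
\item $\sy{pop}_a\ v$ yields $u'$ if $u = au'$, and fails otherwise;
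\item $\sy{push}_a\ v$ yields $au$ if $|u| < N$.
\end{itemize}
\end{definition}

By [Appl], the values of $\sy{g}\ s$ are the values of $\sy{g}\ v$, where $v$
ranges over the values of $s$. Hence a call fails if one of its arguments
fails, and the operations above act elementwise on sets. For instance, if $s$
yields $Y$, then $\sy{dec}\ s$ yields $\{ i-1 \mid i \in Y,\ i > 0 \}$.
A $\sy{choose}$ yields the union of what its alternatives yield.

All clauses below are cons-free, as the only constructors on their right-hand
sides are constants. Each use of a lemma introduces fresh defined symbols.

\begin{lemma}\label{lem:base}
There is an $n$-counter.
\end{lemma}

\begin{proof}
Let $\alpha = \sy{list}$, let every list of length $i$ represent $i$, and take
\[
\begin{array}{l@{\qquad}l}
\sy{zero} = \sy{[]} &
  \sy{inc}\ xs = \sy{drop}\ cs\ (\sy{dec}\ (\sy{drop}\ cs\ xs)) \\
\sy{iszero}\ \sy{[]} = \sy{[]} &
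  \sy{drop}\ xs\ \sy{[]} = xs \\
\sy{dec}\ (x \cons xs) = xs &
  \sy{drop}\ (x \cons xs)\ (y \cons ys) = \sy{drop}\ xs\ ys .
\end{array}
\]
Since $\sy{drop}$ subtracts lengths, $\sy{inc}$ sends $i < n$ to
$n-(n-i-1) = i+1$. \qed
\end{proof}

The next lemma is where non-determinism is essential.

\begin{lemma}\label{lem:stack}
If there is an $N$-counter, then there is an $N$-stack.
\end{lemma}

\begin{proof}
Let the counter have type $\alpha$. Stacks have type
$\sy{symbol} \Rightarrow \alpha$, whose order is $1$. For a word $u$ and
$b \in \Sigma \cup \{\#\}$, let $\Pos_b(u) \subseteq \{0,\dots,|u|\}$ be the
set of positions of $b$ in $u\#$, counted from $0$. Thus
\begin{equation}\label{eq:pos}
\Pos_b(au) = \{ 0 \mid b = a \} \cup \{ i+1 \mid i \in \Pos_b(u) \}.
\end{equation}
A value $F$ represents $u$ if $F\ b$ yields $\Pos_b(u)$ for every $b$. Add the
following clauses for each constant $a \in \Sigma$, with the two clauses for
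$\sy{push}_a$ in the order shown.
\[
\begin{array}{l@{\qquad}l}
\sy{nil}\ \# = \sy{zero} &
  \sy{pop}_a\ F = \sy{seq}\ (\sy{iszero}\ (F\ a))\ (\sy{shift}\ F) \\
\sy{push}_a\ F\ a = \sy{choose}\ \sy{zero}\ (\sy{inc}\ (F\ a)) &
  \sy{isnil}\ F = \sy{seq}\ (\sy{iszero}\ (F\ \#))\ F \\
\sy{push}_a\ F\ x = \sy{inc}\ (F\ x) &
  \sy{seq}\ y\ F = F \\
\sy{shift}\ F\ x = \sy{dec}\ (F\ x) &
\end{array}
\]
The closure $\sy{nil}$ yields $0$ on $\#$ and fails on all other symbols, so it
represents $\varepsilon$. If $F$ represents $u$ and $|u| < N$, then all
positions in $u\#$ are below $N$, and by~\eqref{eq:pos} the closure
$\sy{push}_a\ F$ represents $au$. If $F$ represents $au$, then
by~\eqref{eq:pos} the closure $\sy{shift}\ F$ represents $u$, because
$\sy{dec}$ discards position $0$ and lowers the others by one.

Finally, if $F$ represents $u$, then $\sy{iszero}\ (F\ b)$ has a value exactly
when $0 \in \Pos_b(u)$, that is, when $u\#$ begins with $b$. In that case
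$\sy{seq}$ returns its second argument, and otherwise the call to $\sy{seq}$
fails. So $\sy{pop}_a$ and $\sy{isnil}$ are as required. \qed
\end{proof}

\begin{example}
If $F$ represents $010$, then $F\ 0$, $F\ 1$ and $F\ \#$ yield $\{0,2\}$,
$\{1\}$ and $\{3\}$. For $\sy{shift}\ F$ these sets become $\{1\}$, $\{0\}$ and
$\{2\}$, which describe the word $10$.
\end{example}

\begin{lemma}\label{lem:counter}
If there is an $N$-stack, then there is a $2^N$-counter.
\end{lemma}

\begin{proof}
Encode numbers as words by $\code{0} = \varepsilon$,
$\code{2j+1} = 0\code{j}$ and $\code{2j+2} = 1\code{j}$. The length of
$\code{i}$ is $\lfloor \log_2(i+1) \rfloor$, which is at most $N$ for
$i \leq 2^N$. A stack represents the number $i$ if it represents the word
$\code{i}$. Add $\sy{zero} = \sy{nil}$, $\sy{iszero}\ F = \sy{isnil}\ F$ and
\[
\begin{array}{l}
\sy{inc}\ F = \sy{choose}\ (\sy{push}_0\ (\sy{isnil}\ F))\
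  (\sy{push}_1\ (\sy{pop}_0\ F))\ (\sy{push}_0\ (\sy{inc}\ (\sy{pop}_1\ F))) \\
\sy{dec}\ F = \sy{choose}\ (\sy{isnil}\ (\sy{pop}_0\ F))\
  (\sy{push}_0\ (\sy{pop}_1\ F))\ (\sy{push}_1\ (\sy{dec}\ (\sy{pop}_0\ F))) .
\end{array}
\]
We use induction on the number represented by $F$. The three alternatives of
$\sy{inc}$ take $0$ to $1$, $2j+1$ to $2j+2$, and $2j+2$ to $2j+3$,
respectively. Those of $\sy{dec}$ take $1$ to $0$, $2j+2$ to $2j+1$, and $2j+3$
to $2j+2$. Each alternative fails on all other numbers. In particular,
$\sy{dec}$ fails on $0$, which makes its third alternative fail on $1$. In all
cases covered by Definition~\ref{def:module}, every push produces the code of
a number at most $2^N$, and so stays within height $N$. \qed
\end{proof}

\begin{lemma}\label{lem:lower}
For each $X \in \elem$, some cons-free program of data order $1$ accepts $X$.
\end{lemma}

\begin{proof}
Let a TM decide $X$ within an elementary time bound $h(n)$. Choose $k$ such
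that $N := \exp_2^k(n) \geq n+1+h(n)$ for all $n \geq 1$. Starting from
Lemma~\ref{lem:base}, apply Lemmas~\ref{lem:stack} and~\ref{lem:counter} in
turn $k$ times, and then Lemma~\ref{lem:stack} once more. This gives an
$N$-stack. Extend its clauses as follows, with main function $\sy{decide}$.
\[
\begin{array}{l}
\sy{decide}\ \sy{[]} = \sy{false} \\
\sy{decide}\ cs = \sy{run}_{q_0}\ \sy{nil}\ (\sy{push}_\blank\ (\sy{load}\ cs))
  \\[3pt]
\sy{load}\ \sy{[]} = \sy{nil} \\
\sy{load}\ (x \cons xs) = \sy{if}\ x\ \sy{then}\ \sy{push}_1\ (\sy{load}\ xs)\
  \sy{else}\ \sy{push}_0\ (\sy{load}\ xs) \\[3pt]
\sy{read}_a\ G = \sy{pop}_a\ G \qquad (a \neq \blank) \\
\sy{read}_\blank\ G = \sy{choose}\ (\sy{pop}_\blank\ G)\ (\sy{isnil}\ G) \\[3pt]
\sy{run}_{\sy{accept}}\ F\ G = \sy{true} \\
\sy{run}_{\sy{reject}}\ F\ G = \sy{false} \\
\sy{run}_q\ F\ G = \sy{choose}\ s_1 \cdots s_m \qquad
  (q \text{ any other state})
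\end{array}
\]
Here $s_1,\dots,s_m$ are the expressions
\[
\begin{array}{l@{\quad}l}
\sy{run}_{q'}\ (\sy{push}_b\ F)\ (\sy{read}_a\ G) &
  \text{for transitions } (q,a,b,\sy{R},q'), \\
\sy{run}_{q'}\ (\sy{pop}_c\ F)\ (\sy{push}_c\ (\sy{push}_b\ (\sy{read}_a\ G))) &
  \text{for transitions } (q,a,b,\sy{L},q'),\ c \in \Sigma .
\end{array}
\]
All variables have types of order at most $1$.

A pair of words $(l,r)$ describes the tape which holds the reverse of $l$,
then $r$, then blanks, with the head on the first cell after $l$. The
arguments of $\sy{run}_{q_0}$ in $\sy{decide}$ yield a description of the
initial tape, with $|l|+|r| = n+1$. Now suppose that $F$ and $G$ represent a
description of the tape in a non-halting state $q$. The call $\sy{read}_a\ G$
fails unless $a$ is the scanned letter, in which case it removes the first
letter of $r$, if there is one. Likewise, $\sy{pop}_c\ F$ fails unless $c$ is
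the letter to the left of the head. So there is exactly one $s_i$ neither of
whose arguments fails. It calls $\sy{run}_{q'}$ for the next state $q'$, on
arguments that yield a description of the next tape.

Each step increases $|l|+|r|$ by at most one, so no push exceeds height $N$.
By induction on the number of remaining steps, $\sy{run}_q\ F\ G$ has exactly
one value: $\sy{true}$ if the machine accepts and $\sy{false}$ otherwise. \qed
\end{proof}

\subsection{Simulating cons-free programs using finite tables}\label{sec:upper}

Now fix an arbitrary cons-free program $\prog$, including its clause for
$\sy{start}$. Let $d_1,\dots,d_M$ be its input, and $\B$ the associated set of
data.

\begin{definition}
The sets of \emph{extensional values} are
\[
\ext{\iota} = \{ d \in \B \mid d : \iota \}, \qquad
\ext{\sigma \times \tau} = \ext{\sigma} \times \ext{\tau}, \qquad
\ext{\sigma \Rightarrow \tau} = \mathcal{P}(\ext{\sigma} \times \ext{\tau}).
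\]
The members of $\ext{\sigma \Rightarrow \tau}$ are called \emph{tables}, and
are understood to carry their type. An \emph{ext-environment} $\eta$ for a
clause maps each of its variables $x : \sigma$ into $\ext{\sigma}$.
\end{definition}

Extensional values of order $0$ are data, and variables below a constructor
have order $0$. So instances $\ell\eta$, and matching of
$\sy{f}\ e_1 \cdots e_k$ by a clause, can be defined just as for values.

\begin{definition}
A \emph{statement} has one of the forms
\begin{itemize}
\item $\vdash \sy{f}\ e_1 \cdots e_j \leadsto o$, where
  $0 \leq j \leq \arity(\sy{f})$;
\item $\eta \vdash s \leadsto o$, where $s$ occurs in the right-hand side of a
  clause and $\eta$ is an ext-environment for that clause.
\end{itemize}
Here $o$ and the $e_i$ are extensional values of the appropriate types.
Statements are derived by eight rules. Six are \emph{shared} with evaluation:
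{\upshape [Pattern], [Pair], [Choice], [Conditional], [Function]} and
{\upshape [Call]}, read with statements in place of judgements. The other two
replace {\upshape [Appl]} and {\upshape [Closure]}:
\begin{gather*}
\textup{[Lookup]}\ \frac{\eta \vdash s \leadsto A \qquad \eta \vdash t \leadsto e}
  {\eta \vdash s\ t \leadsto o} \quad \text{if } (e,o) \in A \\[4pt]
\textup{[Table]}\ \frac{\vdash \sy{f}\ e_1 \cdots e_j\ e \leadsto o \
  \text{ for all } (e,o) \in A}{\vdash \sy{f}\ e_1 \cdots e_j \leadsto A}
  \quad \text{if } j < \arity(\sy{f}).
\end{gather*}
A statement is \emph{confirmed} if it has a finite derivation by these rules.
\end{definition}

\begin{algorithm}\label{alg}\normalfont
\textbf{Input:} data $d_1,\dots,d_M$ for the fixed program $\prog$.
\begin{enumerate}
\item List all statements, initially unmarked.
\item Mark every statement that follows by one rule from marked statements.
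  Repeat until nothing changes; the marked statements are then exactly the
  confirmed ones.
\item Return all $b$ for which
  $\vdash \sy{start}\ d_1 \cdots d_M \leadsto b$ is marked.
\end{enumerate}
\end{algorithm}

\begin{lemma}\label{lem:upper}
If a cons-free program accepts a decision problem $X$, then $X \in \elem$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:sound} and~\ref{lem:complete} below, Algorithm~\ref{alg}
returns exactly the results of the program. It remains to bound its running
time.

Only finitely many types occur in statements, and they do not depend on the
input. For each of them, $\ext{\sigma}$ arises from subsets of $\B$ by a fixed
number of products and powersets. A statement consists of a piece of $\prog$
and a bounded number of extensional values. Hence all statements can be listed
in elementary time. Every round of step~2 but the last marks a new statement.
A round takes time polynomial in the length of the list, since the premises of
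[Table] can be read off from its conclusion and the other rules have at most
two premises. So the total time is elementary. \qed
\end{proof}

\begin{theorem}[Kop and Simonsen]\label{thm:main}
For every $K \geq 1$, non-deterministic cons-free programs of data order $K$
characterise $\elem$.
\end{theorem}

\begin{proof}
A program of data order $1$ also has data order $K$, so Lemma~\ref{lem:lower}
gives one inclusion. Lemma~\ref{lem:upper} gives the other. \qed
\end{proof}

\subsection{Correctness proof of Algorithm~\ref{alg}}\label{sec:correct}

Call a relation $\sim$ between values and extensional values of the same type
\emph{structural} if
\begin{itemize}
\item at sorts, $v \sim e$ holds exactly when $v = e$;
\item $(v_1,v_2) \sim (e_1,e_2)$ holds exactly when $v_1 \sim e_1$ and
  $v_2 \sim e_2$.
\end{itemize}
Such a relation is equality at all types of order $0$. We write
$\gamma \sim \eta$ if $\gamma(x) \sim \eta(x)$ for all variables $x$ of the
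clause concerned. In that case $\ell\gamma = \ell\eta$ for every pattern
$\ell$ headed by a constructor, because its variables have order $0$.

\begin{lemma}\label{lem:match}
Let $\sim$ be structural and $v_i \sim e_i$ for $1 \leq i \leq k$. A clause
matches $\sy{f}\ v_1 \cdots v_k$ with some $\gamma$ if and only if it matches
$\sy{f}\ e_1 \cdots e_k$ with some $\eta$, and then $\gamma \sim \eta$.
\end{lemma}

\begin{proof}
No variable is repeated on the left of a clause, so it suffices to treat a
single pattern and a single pair $v \sim e$. We use induction on the pattern.
A variable matches both. A pair pattern is handled componentwise. A
constructor pattern has a sort as its type, so $v = e \in \B$. It thus matches
both or neither, and binds its variables to the same sub-expressions; these
are extensional values because $\B$ is closed under sub-expressions. \qed
\end{proof}

We first prove soundness.

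\begin{lemma}\label{lem:sound}
If Algorithm~\ref{alg} returns $b$, then $\result$.
\end{lemma}

\begin{proof}
By induction on types, define a structural relation $\Downarrow$ whose case
for function types is as follows: $\sy{f}\ v_1 \cdots v_j \Downarrow A$ if for
every $(e,o) \in A$ and every value $v \Downarrow e$ there is a value
$w \Downarrow o$ with $\vdash \sy{f}\ v_1 \cdots v_j\ v \to w$. We claim:
\begin{enumerate}
\item if $\vdash \sy{f}\ e_1 \cdots e_j \leadsto o$ is confirmed and
  $v_i \Downarrow e_i$ for all $i$, then
  $\vdash \sy{f}\ v_1 \cdots v_j \to w$ for some $w \Downarrow o$;
\item if $\eta \vdash s \leadsto o$ is confirmed and $\gamma \Downarrow \eta$,
  then $\gamma \vdash s \to w$ for some $w \Downarrow o$.
\end{enumerate}
The lemma is the first claim for $\sy{start}$, whose arguments and result have
order $0$. We prove both claims by induction on the derivation of the
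statement.

\emph{Shared rules.} For [Pattern], $\ell\gamma \Downarrow \ell\eta$ holds by
assumption if $\ell$ is a variable, and because $\ell\gamma = \ell\eta$
otherwise. For the other five, apply the induction hypothesis to the premises
and then use the evaluation rule of the same name. In [Conditional] the same
branch is taken because $\Downarrow$ is equality on $\sy{bool}$. In [Call] the
same clause is selected, with related environments, by Lemma~\ref{lem:match}.

\emph{Rule} [Lookup]. The induction hypothesis gives values
$\sy{f}\ v_1 \cdots v_j \Downarrow A$ of $s$ and $v \Downarrow e$ of $t$. As
$(e,o) \in A$, there is $w \Downarrow o$ with
$\vdash \sy{f}\ v_1 \cdots v_j\ v \to w$. Now use [Appl].

\emph{Rule} [Table]. Take $w = \sy{f}\ v_1 \cdots v_j$ and use [Closure]. The
induction hypothesis for the premises gives $w \Downarrow A$. \qed
\end{proof}

For completeness, note that the set of confirmed statements is already fixed,
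so we may use it to choose the tables.

\begin{lemma}\label{lem:complete}
If $\result$, then Algorithm~\ref{alg} returns $b$.
\end{lemma}

\begin{proof}
Assign to every $\B$-value $v$ an extensional value $\overline{v}$, by
recursion on the size of $v$. At sorts let $\overline{v} = v$, for pairs let
$\overline{(v,w)} = (\overline{v},\overline{w})$, and for closures let
\begin{equation}\label{eq:bar}
\overline{\sy{f}\ v_1 \cdots v_j} = \{\, (e,o) \mid\
  \vdash \sy{f}\ \overline{v_1} \cdots \overline{v_j}\ e \leadsto o
  \text{ is confirmed} \,\}.
\end{equation}
The relation ``$v$ is a $\B$-value and $\overline{v} = e$'' is structural.
Write $\overline{\gamma}$ for the map $x \mapsto \overline{\gamma(x)}$.

Consider a derivation of $\vdash \sy{start}\ d_1 \cdots d_M \to b$. By
Lemma~\ref{lem:safe} it contains only $\B$-values. We claim that for each of
its judgements $\gamma \vdash s \to w$ or
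$\vdash \sy{f}\ v_1 \cdots v_j \to w$, the corresponding statement
\[
\overline{\gamma} \vdash s \leadsto \overline{w}
\qquad\text{or}\qquad
\vdash \sy{f}\ \overline{v_1} \cdots \overline{v_j} \leadsto \overline{w}
\]
is confirmed. At the root this proves the lemma, since $\overline{d_i} = d_i$
and $\overline{b} = b$. We use induction on the derivation.

\emph{Shared rules.} The same rule applies to the corresponding statements.
For [Pattern] this is because
$\ell\overline{\gamma} = \overline{\ell\gamma}$, and for [Call] it follows
from Lemma~\ref{lem:match}. The other four are immediate, as the map
$v \mapsto \overline{v}$ fixes Booleans and commutes with pairing.

\emph{Rule} [Closure]. Apply [Table] with
$A = \overline{\sy{f}\ v_1 \cdots v_j}$. All its premises are confirmed,
by~\eqref{eq:bar}.

\emph{Rule} [Appl]. Let $A = \overline{\sy{f}\ v_1 \cdots v_j}$. By the
induction hypothesis, the statements
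\[
\overline{\gamma} \vdash s \leadsto A, \qquad
\overline{\gamma} \vdash t \leadsto \overline{v}, \qquad
\vdash \sy{f}\ \overline{v_1} \cdots \overline{v_j}\ \overline{v}
  \leadsto \overline{w}
\]
are confirmed. By~\eqref{eq:bar}, the third says that
$(\overline{v},\overline{w}) \in A$. So [Lookup] confirms
$\overline{\gamma} \vdash s\ t \leadsto \overline{w}$. \qed
\end{proof}

\section{Conclusion and future work}

The jump to $\elem$ has a short explanation. Non-deterministic closures give a
cons-free program stacks as high as it can count, without leaving data order
$1$, and stacks let it count exponentially further. In the other direction,
any fixed program is described exactly by tables obtained from its input
through a fixed number of products and powersets.

Even for a deterministic program, the table $\overline{v}$ need not be a
partial function. Our argument therefore does not by itself give Jones' sharper
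bounds for deterministic programs. It would be interesting to find a similarly
canonical choice of tables that shortens the proof of those bounds
in~\cite{ks}.

\end{document}
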